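\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\inv}{^{-1}}

\title[The Inverse Function Theorem for Arc-analytic Homeomorphisms]
{A Short Proof of the Inverse Function Theorem for Arc-analytic Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:(\RR^n,0)\to(\RR^n,0)$ be a Lipschitz homeomorphism with blow-analytic
inverse. For $f$ semialgebraic, Fukui, Kurdyka and Parusi\'nski proved by motivic
integration that $f$ is bi-Lipschitz and blow-analytic.

We prove their theorem by an induction on the Taylor coefficients of an arc, using
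invariance of domain and Alexander duality. If $f$ is not semialgebraic, the same
argument shows that $f$ is bi-Lipschitz and arc-analytic.
\end{abstract}

\maketitle

\section{Introduction.}

A map $g:M\to N$ of real analytic manifolds is \emph{blow-analytic} if $g\circ\pi$ is
analytic for some locally finite composition $\pi$ of blowings-up with smooth nowhere
dense centers. It is \emph{arc-analytic} if $g\circ\gamma$ is analytic for every
\emph{analytic arc}, that is, for every analytic germ $\gamma:(\RR,0)\to M$.

The purpose of this paper is to give a short proof of the following theorem.

\begin{thm}\label{main}
{\rm (Fukui, Kurdyka \& Parusi\'nski, \cite[Theorem 1.1]{FKP10})}\\
If a semialgebraic homeomorphism $f:(\RR^n,0)\to(\RR^n,0)$ is Lipschitz and has a
blow-analytic inverse, then it is blow-analytic and has a Lipschitz inverse.
\end{thm}

Semialgebraicity is needed only to pass from arc-analytic to blow-analytic maps.
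What we prove directly is the next statement.

\begin{thm}\label{general}
If a homeomorphism $f:(\RR^n,0)\to(\RR^n,0)$ is Lipschitz and has a blow-analytic
inverse, then it is arc-analytic and has a Lipschitz inverse.
\end{thm}

A $C^1$ germ is Lipschitz, and if its inverse is Lipschitz then its differential is
invertible. So the classical inverse function theorem now gives
\cite[Corollary 1.2]{FKP10} with no assumption on the graph.

\begin{cor}\label{IFT}
A homeomorphism $f:(\RR^n,0)\to(\RR^n,0)$ of class $C^k$,
$k\in\{1,2,\dots,\infty,\omega\}$, with blow-analytic inverse is a $C^k$ diffeomorphism.
\end{cor}

The proof goes as follows. Put $g=f\inv$. Given an analytic arc $\delta$, we solve
$g\circ p=\delta$ one power of $t$ at a time. If $p$ is a solution modulo $t^k$, then,
by induction,
$$
g(p(t)+t^kv)=\delta(t)+t^k\varphi(v)+O(t^{k+1}),\qquad v\in\RR^n,
$$
and we need a zero of $\varphi:\RR^n\to\RR^n$. This map expands distances, up to a
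constant, because $f$ is Lipschitz. It is meromorphic along arcs because $g$ is
blow-analytic (Section \ref{S:coeff}). Any such subanalytic map is onto
(Section \ref{S:onto}). Solvability modulo $t^{k+1}$ implies in turn that $g$ preserves
congruence of arcs modulo $t^{k+1}$. This continues the induction, and in the end shows
that $g$ is Lipschitz (Section \ref{S:proof}).

\subsection{Arc-analytic maps and injective self-maps}

Blow-analytic maps are due to Kuo \cite{kuo}, and arc-analytic maps to Kurdyka \cite{K88}.
As in \cite{FKP10}, we pass from the second notion to the first by the following theorem.

\begin{thm}\label{BM} {\rm (Bierstone \& Milman, \cite{BM90})}\\
Every semialgebraic arc-analytic map $\RR^n\to\RR^m$ is blow-analytic.
\end{thm}

The proof of Theorem \ref{main} in \cite{FKP10} makes two jacobians normal crossings,
applies a change of variables lemma to spaces of jets, and compares virtual Poincar\'e
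polynomials. It ends by quoting the theorem of Fukui, Kurdyka and Paunescu \cite{FKP04}
that a subanalytic, arc-analytic, \emph{bi-Lipschitz} germ has an arc-analytic inverse.
The later treatments known to us, \cite{C16} and \cite{CFKP}, cover singular spaces and
also rest on motivic integration. We use none of these results, and resolution of
singularities enters only through Theorem \ref{BM}.

Several of our ideas are borrowed. The construction of an arc coefficient by coefficient
goes back to \cite{FKP04}. In the setting of that paper $\varphi$ is bi-Lipschitz, hence
onto by invariance of domain, whereas here $\varphi$ is not known in advance to be
continuous. Arc-meromorphic maps come from Kurdyka and Parusi\'nski \cite{KP12}, and
Corollary \ref{coeff} is a variant of their result on derivatives of such maps.
Section \ref{S:onto} adapts the homological argument of Bia{\l}ynicki-Birula and
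Rosenlicht \cite{BR} for injective polynomial maps, developed further in
\cite{Borel}, \cite{KR}, \cite{K99}, \cite{P04}. Its three lemmas are versions of known
properties of semialgebraic arc-symmetric sets, see \cite{K88}, \cite{P04}. The result
closest to Theorem \ref{onto} is that of McCrory and Parusi\'nski \cite{MP}: an injective
self-map whose graph is an $\mathcal{AS}$ set (semialgebraic and arc-symmetric, also at
infinity) is onto, even if it is discontinuous. We prove all the versions that we need.

\subsection{Open problems.}

It is conjectured in \cite{FKP10} that Theorem \ref{main} is true for $f$ not
semialgebraic. Theorem \ref{general} proves the Lipschitz conclusion of this conjecture.
For the other conclusion it gives arc-analyticity, and we do not know whether $f$ must
be blow-analytic. We do not treat the statements of \cite{FKP10}, \cite{C16},
\cite{CFKP} in which only the jacobian determinant is assumed to be bounded.

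\section{Definable sets.}\label{S:def}

\emph{Definable} means globally subanalytic. Semialgebraic sets and bounded subanalytic
subsets of $\RR^n$ are definable, and the definable sets form an o-minimal structure
\cite{DM}. Besides the elementary properties of such structures we use the following
classical facts, see \cite[Chapters 4, 6, 8, 9]{vdD} and, for Puiseux's theorem, \cite{Paw}.

\begin{enumerate}
\item \emph{Dimension:} Definable bijections preserve dimension, and
$\dim(\overline Y\setminus Y)<\dim Y$ for definable $Y\neq\emptyset$.
\item \emph{Puiseux's theorem:} If $v:(0,\varepsilon)\to\RR^n$ is definable and bounded,
there are an integer $q\ge1$ and an analytic arc $u$ with $v(s^q)=u(s)$ for small $s>0$.
\item \emph{Curve selection:} If $Y$ is definable and $a\in\overline Y$, there is an
analytic arc $w$ with $w(0)=a$ and $w(s)\in Y$ for small $s>0$.
\item \emph{Triangulation:} A compact definable set has a finite definable triangulation
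in which finitely many given definable subsets are unions of open simplices.
\item \emph{Hardt's theorem:} A continuous definable map is definably trivial over each
piece of a finite definable partition of its target, compatibly with finitely many given
definable subsets of its source.
\end{enumerate}

We write $S^n=\RR^n\cup\{\infty\}$ and take (co)homology with coefficients in $\ZZ_2$.
From topology we need two theorems, see \cite{Hatcher}.

\begin{enumerate}
\setcounter{enumi}{5}
\item \emph{Invariance of domain:} A continuous injection of an open subset of $\RR^n$
into $\RR^n$ is a homeomorphism onto an open set.
\item \emph{Alexander duality:} If $A\subsetneq\RR^n$ is closed and definable, then
$$\widetilde H_d(A\cup\{\infty\})\simeq\widetilde H^{n-d-1}(\RR^n\setminus A)
\qquad\text{for all } d.$$
\end{enumerate}

\section{Taylor coefficients of blow-analytic maps.}\label{S:coeff}

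In this section $g:M\to\RR^n$ is blow-analytic and $\alpha:(\RR^2,0)\to M$ is an
analytic germ.

\begin{lem}\label{lift}
For some $N\in\NN$ the map $(s,t)\mapsto g(\alpha(s,s^Nt))$ is analytic at the origin.
\end{lem}

\begin{proof}
Over a neighborhood of $\alpha(0)$, finitely many blowings-up make $g$ analytic.
The substitutions $\rho_N(s,t)=(s,s^Nt)$ satisfy $\rho_N\circ\rho_{N'}=\rho_{N+N'}$.
So it is enough to show that, for any analytic germ $\alpha$ and a single blowing-up of
its target, some $\alpha\circ\rho_N$ has an analytic lift.

We may suppose that $\alpha(0)$ lies in the center, given in local coordinates by
$x_1=\dots=x_r=0$. Put $b=(\alpha_1,\dots,\alpha_r)$. A lift of $\alpha\circ\rho_N$ is
an analytic family of lines $\ell(s,t)\in\PP^{r-1}$ such that $b(s,s^Nt)\in\ell(s,t)$.
If $b\equiv0$, take $\ell$ constant. Otherwise write
$b=t^j\bigl(s^Nb_1(s)+t\,b_2(s,t)\bigr)$ with $b_1,b_2$ analytic and $b_1(0)\ne0$. Then
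$$
b(s,s^Nt)=s^{N(j+1)}t^j\bigl(b_1(s)+t\,b_2(s,s^Nt)\bigr).
$$
The last factor does not vanish at the origin, and we let $\ell(s,t)$ be its span.
\end{proof}

Taking $\alpha$ independent of $t$, we recover the fact that $g$ is arc-analytic.
Hence for each small $s$ there is a Taylor expansion
$g(\alpha(s,t))=\sum_k c_k(s)t^k$.

\begin{cor}\label{coeff}
With $N$ as above, $s^{Nk}c_k(s)$ is analytic at $s=0$ for every $k$.
\end{cor}

\begin{proof}
It is the coefficient of $t^k$ in the analytic germ $g(\alpha(s,s^Nt))$.
\end{proof}

\section{Surjectivity of expanding maps.}\label{S:onto}

We call $\varphi:\RR^n\to\RR^n$ \emph{arc-meromorphic} if for every analytic arc $u$
there is $m\in\NN$ such that $s^m\varphi(u(s))$ is analytic at $s=0$.
No continuity is required.

\begin{thm}\label{onto}
Let $\varphi:\RR^n\to\RR^n$ be definable and arc-meromorphic. Suppose that for some $L>0$
\begin{equation}\label{expand}
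|v-v'|\le L\,|\varphi(v)-\varphi(v')|,\qquad v,v'\in\RR^n.
\end{equation}
Then $\varphi$ is surjective.
\end{thm}

Put $X=\varphi(\RR^n)$. By \eqref{expand}, $\varphi$ is injective and its inverse
$\psi:X\to\RR^n$ is a definable Lipschitz bijection.

\subsection{Symmetric sets}

We call a definable set $Y\subset\RR^n$ \emph{symmetric} if every analytic arc $w(s)$ in
$\RR^n$ that lies in $Y$ for small $s>0$ also lies in $Y$ for small $s<0$.
By o-minimality, each half of an analytic arc lies, near $s=0$, either in $Y$ or in its
complement. Therefore the complement of a symmetric set is symmetric.

\begin{lem}\label{image}
The set $X$ is symmetric.
\end{lem}

\begin{proof}
Let $w$ be an analytic arc with $w(s)\in X$ for small $s>0$. For these $s$ the curve
$\psi(w(s))$ is definable and bounded. By Puiseux's theorem $\psi(w(s^q))=u(s)$ for small
$s>0$, where $u$ is an analytic arc. Choose $q\ge1$ minimal. The identity
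$$
\varphi(u(s))=w(s^q)
$$
holds for small $s>0$. Since $\varphi$ is arc-meromorphic, it holds for small $s<0$ too.
If $q$ were even, the injectivity of $\varphi$ would give $u(-s)=u(s)$. Then $u$ would
be analytic in $s^2$, and $q$ could be halved. So $q$ is odd, and the identity shows
that $w(s)\in X$ for small $s<0$.
\end{proof}

\begin{lem}\label{even}
A symmetric set $C$ of dimension at most $1$ has an even number of half-branches at each
point $a\in\RR^n$.
\end{lem}

\begin{proof}
Let $a=0$. Parametrize a half-branch by $|x_i|$, where $x_i$ is the first coordinate that
is not identically zero on it, and apply Puiseux's theorem with $q$ minimal. We see that
the half-branch is traced, for $s>0$, by exactly one analytic arc $w$ with the following
two properties: the first nonzero coordinate of $w$ has the form $\pm s^q$, and the
exponents occurring in $w$ have greatest common divisor $1$. The arc $w(-s)$ has the same
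properties, and it traces a half-branch of $C$ by symmetry. It differs from $w(s)$
because some exponent is odd. Thus $w(s)\mapsto w(-s)$ pairs off the half-branches.
\end{proof}

\begin{lem}\label{cycle}
If $Y\ne\emptyset$ is symmetric and $d=\dim Y$, then
$\widetilde H_d(\overline Y\cup\{\infty\})\ne0$.
\end{lem}

\begin{proof}
Triangulate $S^n$ compatibly with $Y$ and $\{\infty\}$. Then $\overline Y\cup\{\infty\}$
is a subcomplex of dimension $d$. So it suffices to show that the sum of the
$d$-simplices of $Y$ is a cycle relative to $\infty$. This is clear for $d=0$.
For $d\ge1$, let $\tau\subset\RR^n$ be an open $(d-1)$-simplex, and let $m$ be the number
of $d$-simplices of $Y$ adjacent to $\tau$. We have to show that $m$ is even.

Choose a coordinate projection $\lambda:\RR^n\to\RR^{d-1}$ such that $\lambda(\tau)$ has
nonempty interior. By Hardt's theorem, $\lambda$ is trivial over an open ball
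$B\subset\lambda(\tau)$, compatibly with $Y$ and $\tau$. Let $P$ be the fiber of
$\lambda$ over a point of $B$. Over $B$ the sets $Y$ and $\tau$ become
$B\times(Y\cap P)$ and $B\times(\tau\cap P)$. Hence $C=Y\cap P$ has dimension at most $1$,
and $\tau\cap P$ is finite and nonempty. Near a point $a\in\tau\cap P$ the set
$Y\setminus\tau$ is therefore the product of $B$ and $C\setminus\{a\}$. Counting its local
connected components at $a$, we find that $m$ is the number of half-branches of $C$ at $a$.
As $P$ is an affine subspace, $C$ is symmetric, and $m$ is even by Lemma \ref{even}.
\end{proof}

\subsection{Proof of Theorem \ref{onto}}

Suppose that $Y=\RR^n\setminus X$ is nonempty, of dimension $d$.
It is symmetric by Lemma \ref{image}. The set $X$ is the disjoint union of
$U=\RR^n\setminus\overline Y$ and $\overline Y\setminus Y$. Hence
$$
\psi(U)=\RR^n\setminus Z,\qquad\text{where } Z=\psi(\overline Y\setminus Y),
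\quad \dim Z<d.
$$
In particular $U\ne\emptyset$. By invariance of domain, $Z$ is closed and $U$ is
homeomorphic to $\RR^n\setminus Z$. Alexander duality gives
$$
\widetilde H_d(\overline Y\cup\{\infty\})\simeq\widetilde H^{n-d-1}(U)
\simeq\widetilde H^{n-d-1}(\RR^n\setminus Z)\simeq\widetilde H_d(Z\cup\{\infty\})=0.
$$
This contradicts Lemma \ref{cycle}. \qed

\section{Proof of Theorems \ref{main} and \ref{general}}\label{S:proof}

Let $f$ be as in Theorem \ref{general}, with Lipschitz constant $L$, and consider
$g=f\inv$ on a small open ball $V$ centered at $0$. Thus
\begin{equation}\label{lower}
|x-x'|\le L\,|g(x)-g(x')|,\qquad x,x'\in V.
\end{equation}
The maps $g$ and $f$ are definable. Indeed, if $\pi$ is a composition of blowings-up
making $g$ analytic, then the graph of $g$ over $\overline V$ is the image of the compact
semianalytic set $\pi\inv(\overline V)$ under the analytic map $(\pi,g\circ\pi)$.

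Let $\mathcal L$ be the set of analytic arcs $(\RR,0)\to(\RR^n,0)$. Since $g$ is
arc-analytic, composition with $g$ maps $\mathcal L$ into itself. We write
$\gamma\equiv_k\gamma'$ if $\gamma(t)-\gamma'(t)=O(t^{k+1})$.

\begin{lem}\label{jets}
The following statements hold for every $k\ge0$.
\begin{enumerate}
\item[$(a_k)$] For every $\delta\in\mathcal L$ there is a polynomial arc
$p\in\mathcal L$ of degree at most $k$ such that $g\circ p\equiv_k\delta$.
\item[$(b_k)$] If $\gamma,\gamma'\in\mathcal L$ and $\gamma\equiv_k\gamma'$, then
$g\circ\gamma\equiv_k g\circ\gamma'$.
\end{enumerate}
\end{lem}

\begin{proof}
First we show that $(a_k)$ implies $(b_k)$. Given $\gamma\in\mathcal L$, take $p$ of
degree at most $k$ with $g\circ p\equiv_k g\circ\gamma$. By \eqref{lower},
$p\equiv_k\gamma$, so $p$ is the $k$-th Taylor polynomial of $\gamma$. If
$\gamma'\equiv_k\gamma$, then $\gamma'$ yields the same $p$, and
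$g\circ\gamma'\equiv_k g\circ p\equiv_k g\circ\gamma$.

We prove $(a_k)$ by induction. For $k=0$ take $p=0$. Let $k\ge1$ and
$\delta\in\mathcal L$, and let $p$ be given by $(a_{k-1})$. By $(b_{k-1})$, for each
$v\in\RR^n$ the analytic arc $g(p(t)+t^kv)$ agrees with $g\circ p$, and hence with
$\delta$, modulo $t^k$. So the limit
$$
\varphi(v)=\lim_{t\to0}\frac{g(p(t)+t^kv)-\delta(t)}{t^k}
$$
exists, and $\varphi:\RR^n\to\RR^n$ is definable. Apply \eqref{lower} to the points
$p(t)+t^kv$ and $p(t)+t^kv'$, divide by $|t|^k$ and let $t\to0$. This gives \eqref{expand}.

Let $u$ be an analytic arc in $\RR^n$ and put $\alpha(s,t)=p(t)+t^ku(s)$. Up to an
additive constant, $\varphi(u(s))$ is the coefficient of $t^k$ in $g(\alpha(s,t))$.
Hence $\varphi$ is arc-meromorphic by Corollary \ref{coeff}.

By Theorem \ref{onto} there is $v$ with $\varphi(v)=0$, and $p(t)+t^kv$ is the polynomial
arc required in $(a_k)$.
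\end{proof}

\subsection{The map $g$ is Lipschitz}

Suppose that $g$ is not Lipschitz in any neighborhood of $0$. Then the origin lies in the
closure of the definable set
$$
\{(x,x',r)\in V\times V\times\RR:\ |x-x'|<r\,|g(x)-g(x')|\}.
$$
Curve selection gives $\gamma,\gamma'\in\mathcal L$ such that
$g\circ\gamma-g\circ\gamma'$ has some finite order $k$, while $\gamma-\gamma'$ has order
greater than $k$. This contradicts $(b_k)$.

\subsection{The map $f$ is arc-analytic}

Let $\delta\in\mathcal L$ and let $p_k$ be the polynomial given by $(a_k)$. Then
$$
|f(\delta(t))-p_k(t)|\le L\,|\delta(t)-g(p_k(t))|=O(|t|^{k+1}),\qquad k\ge0 .
$$
So a single formal power series $\hat p(t)$ is the asymptotic expansion of
$f\circ\delta$ on both sides of $0$. By Puiseux's theorem, on each side $f\circ\delta$ is
the sum of a convergent series in fractional powers of $|t|$. Asymptotic expansions are
unique, so both of these series equal $\hat p$. Hence $\hat p$ converges to
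$f\circ\delta$ near $0$, and $f\circ\delta$ is analytic.

After translations, the same argument applies to arcs centered at any point of $g(V)$.
Thus $f$ is arc-analytic on $g(V)$, and Theorem \ref{general} is proved.

Finally, let $f$ be semialgebraic. Restrict it to a small open ball about $0$, and identify
this ball with $\RR^n$ by a semialgebraic analytic isomorphism. By Theorem \ref{BM},
$f$ is blow-analytic. This proves Theorem \ref{main}. \qed

\begin{rem}
The Taylor coefficients of a blow-analytic function can depend discontinuously on the arc.
For $h(x,y)=x^2y/(x^2+y^4)$, $h(0,0)=0$, the coefficient of $t$ in $h(tv_1,tv_2)$ is $v_2$
if $v_1\ne0$, and $0$ if $v_1=0$. This is why Theorem \ref{onto} does not assume continuity.
The map $v\mapsto v+\operatorname{sign}v$ of $\RR$ shows that definability and
\eqref{expand} alone do not imply surjectivity.
\end{rem}

\end{document}
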